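\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}
\setlist[enumerate,1]{label=\textnormal{(\arabic*)}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Finitary conditions for subset expansions: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gould and Johnson determined the monoids $M$ whose subset expansion
$\mathcal{S}(M)=\mathcal{P}(M)\rtimes M$ is right ideal Howson, left ideal
Howson, finitely left equated or weakly left coherent. They also proved that
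$\mathcal{S}(M)$ is strongly finitely right equated exactly when $M$ is. We give
short proofs of all of these theorems, for arbitrary $M$. In addition we simplify
their criterion for weak left coherence, showing that $\mathcal{S}(M)$ is weakly
left coherent if and only if $M$ satisfies condition (L).
\end{abstract}

\maketitle

\section{Introduction}

An expansion, in the sense of Birget and Rhodes \cite{BR84}, assigns to each
monoid, in a functorial way, a monoid that maps onto it. This note concerns the
\emph{subset expansion} $\mathcal{S}(M)$ of a monoid $M$. Its elements are the
pairs $(X,x)$ with $X\subseteq M$ and $x\in M$, and they multiply by the rule
\[(X,x)(Y,y)=(X\cup xY,\,xy).\]
The Szendrei expansion \cite{Sz89} is one of its subsemigroups.

Gould and Johnson asked when $\mathcal{S}(M)$ is weakly left, or right, coherent
\cite[Question 8.6]{GJ25}, and in \cite{GJ} they settled the left-hand question.
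Weak left coherence is the conjunction of two properties, being left ideal Howson
and being finitely left equated. They showed that $\mathcal{S}(M)$ has the first
exactly when $M$ is `left co-ordinated', a condition quantified over all pairs of
subsets of $M$, and the second exactly when each left annihilator congruence of
$M$ is finitely generated as an act. On the right, they characterised the ideal
Howson property, and gave both a sufficient condition for $\mathcal{S}(M)$ to be
finitely right equated and an obstruction to its being so.

We reprove these results, with three simplifications. First, each ideal Howson
theorem is obtained by writing down one generating set, possibly infinite, and
asking when it has a finite generating subset. This gives necessity, sufficiency
and the principal case at once, and the retract theorem of \cite{DGM24} is no
longer needed. Second, the arguments on annihilators in \cite{GJ} use inductions
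along sequences of elementary transitions. We need to inspect only a single
transition. Third, on the right, both problems reduce at the outset to elements
of the form $(\emptyset,a)$, which removes most of the bookkeeping with subsets.
The final answer also becomes simpler: we show that the two conditions of
\cite{GJ} for weak left coherence together amount to the familiar condition (L)
on $M$. One implication is noted in \cite[Remark 4.8]{GJ}; the other appears to
be new.

Several ingredients are due to Gould and Johnson \cite{GJ}. These are the shapes
of the generators used below (up to small changes), the test elements $(M,1)$,
$(\{1\},a)$ and $(\{u\},1)$, the idempotent $(a^{-1}A,1)$, the idea of confining
a sequence to two values, and the pointwise lifting of skeletons. No result of
\cite{GJ} is assumed. We use only the standard description of a generated
one-sided congruence and Gould's criterion for weak coherence \cite{G}.

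Section~\ref{sec:prelim} fixes terminology, and Section~\ref{sec:S} records what
we need about multiplication in $\mathcal{S}(M)$. The theorems are proved in
Section~\ref{sec:fin}, which treats in turn conditions (R) and (L)
(Subsection~\ref{sub:RL}), the ideal Howson properties
(Subsection~\ref{sub:howson}), annihilator congruences
(Subsection~\ref{sub:ann}) and weak coherence (Subsection~\ref{sub:coh}).

\section{Preliminaries}\label{sec:prelim}

Let $M$ be a monoid with identity $1$. Every one-sided notion below has a
left-right dual, which we use without further comment. Acts and ideals are
allowed to be empty, in which case they are generated by the empty set.

\subsection{Generating sets}
Let $W\subseteq M\times M$ be symmetric. Elements $u,v\in M$ are related by the
right congruence generated by $W$ exactly when they are joined by a
\emph{$W$-sequence}
\begin{equation}\label{eq:seq}
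u=c_1t_1,\quad d_1t_1=c_2t_2,\quad\ldots,\quad d_nt_n=v,
\end{equation}
with $(c_i,d_i)\in W$ and $t_i\in M$, where $n=0$ means $u=v$; see \cite{KKM}. We
call the passage from $c_it_i$ to $d_it_i$ a \emph{step}. All terms of the
sequence lie in the congruence class of $u$. For acts we need the following
standard fact.

\begin{lemma}\label{lem:thin}
If an act can be generated by at most $n$ elements, where $n$ is finite, then
each of its generating sets $K$ has a generating subset of size at most $n$.
\end{lemma}

\begin{proof}
Each of the given generators is a multiple of a member of $K$. Choose one such
member for each.
\end{proof}

\subsection{The conditions under consideration}

\begin{definition}(Annihilators, conditions (L) and (R))
For $a,b\in M$ put
\[\mathbf{L}(a,b)=\{(x,y)\in M\times M: xa=yb\},\qquad
\mathbf{l}(a)=\mathbf{L}(a,a).\]
These are left $M$-acts under $t(x,y)=(tx,ty)$, and $\mathbf{l}(a)$ is also a
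left congruence. \emph{Condition (L)} asks that every act $\mathbf{L}(a,b)$ be
finitely generated. The dual notions are $\mathbf{R}(a,b)$, $\mathbf{r}(a)$ and
\emph{condition (R)}; see \cite{GHS}.
\end{definition}

\begin{definition}(Ideal Howson, finitely equated, weakly coherent)
We call $M$ \emph{left ideal Howson} if every left ideal $Ma\cap Mb$ is finitely
generated, and \emph{principally left ideal Howson} if every such ideal is empty
or principal. We call $M$ \emph{finitely left equated} if every $\mathbf{l}(a)$
is finitely generated as a left congruence, and \emph{weakly left coherent} if
its finitely generated left ideals are finitely presented acts.
\end{definition}

\begin{theorem}\cite[Corollary 3.3]{G}\label{thm:G}
A monoid is weakly left (right) coherent precisely when it is both left (right)
ideal Howson and finitely left (right) equated.
\end{theorem}

\section{Multiplication in subset expansions}\label{sec:S}

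From now on $S=\mathcal{S}(M)$. We identify $m\in M$ with $(\emptyset,m)$, so
that $M$ is a submonoid of $S$. The \emph{projection} $(X,x)\mapsto x$ is then a
morphism $S\to M$ fixing $M$. Annihilators computed in $S$ carry the subscript
$S$. We write $a^{-1}A=\{x\in M: ax\in A\}$.

\begin{lemma}\label{lem:S}
Let $\alpha=(A,a)$ and $\beta=(B,b)$ belong to $S$.
\begin{enumerate}
\item $(D,d)\in S\alpha$ if and only if $d=xa$ and $xA\subseteq D$ for some
$x\in M$.
\item $(D,d)\in\alpha S$ if and only if $d\in aM$ and
$A\subseteq D\subseteq A\cup aM$.
\item Let $I=aM\cap bM$. Then $aS\cap bS=\mathcal{P}(I)\times I$, and
$\alpha S\cap\beta S$ is either empty or equal to $(A\cup B,1)(aS\cap bS)$.
\item Let $\varepsilon=(a^{-1}A,1)$. Then $\mathbf{r}_S(\alpha)$ contains
$\mathbf{r}_S(a)$ and the pair $(1,\varepsilon)$. If
$(\xi,\eta)\in\mathbf{r}_S(\alpha)$, then
$(\varepsilon\xi,\varepsilon\eta)\in\mathbf{r}_S(a)$.
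\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) restate the rule for multiplication, since $aX$ ranges over all
subsets of $aM$ as $X$ ranges over all subsets of $M$.

(3) The first claim follows from (2). Put $E=A\cup B$. If
$\alpha S\cap\beta S\neq\emptyset$, then by (2) the sets $A\cup aM$ and
$B\cup bM$ contain $E$, so they equal $E\cup aM$ and $E\cup bM$. Hence
$\alpha S\cap\beta S$ consists of all $(D,d)$ with $d\in I$ and
$E\subseteq D\subseteq E\cup I$.

(4) The first claim holds because $\alpha=(A,1)a=\alpha\varepsilon$. For the
second, $a\varepsilon=(A\cap aM,a)$, so $a\varepsilon\xi$ is obtained from
$\alpha\xi$ by intersecting the first co-ordinate with $aM$.
\end{proof}

\section{Finitary conditions}\label{sec:fin}

\subsection{Conditions (R) and (L)}\label{sub:RL}
One family of pairs deals with both conditions.

\begin{proposition}\cite[Proposition 4.1]{GJ}
Each of the conditions (R) and (L) holds in $\mathcal{S}(M)$ precisely when $M$
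is finite.
\end{proposition}

\begin{proof}
If $M$ is finite then so is $S$, and both conditions hold. Conversely, let
$\zeta=(M,1)$. For every $D\subseteq M$ the pair $((D,1),(\emptyset,1))$ lies in
$\mathbf{r}_S(\zeta)$ and in $\mathbf{l}_S(\zeta)$. If it is the right or left
multiple of $((P,p),(Q,q))$ by $(T,t)$, then its second entry forces
$T=\emptyset$, so $D=P$ or $D=tP$. Thus if either act has a finite generating set
of size $n$, then $2^{|M|}\leq n|M|$, and $M$ is finite by Cantor's theorem.
\end{proof}

\subsection{The ideal Howson properties}\label{sub:howson}
On each side we apply Lemma~\ref{lem:thin} to an explicit generating set.

\begin{definition}(Strongly right ideal Howson \cite{GJ})
A finite generating set $U$ of a right ideal $I$ of $M$ is \emph{strong} if
$I\setminus uM$ is finite for every $u\in U$. The monoid $M$ is \emph{strongly
right ideal Howson} if every non-empty $aM\cap bM$ has a strong generating set.
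\end{definition}

\begin{theorem}\cite[Theorem 4.6]{GJ}\label{thm:RH}
The monoid $\mathcal{S}(M)$ is right ideal Howson precisely when $M$ is strongly
right ideal Howson. It is principally right ideal Howson precisely when $M$ is.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:S}(3), the only intersections in $S$ that we need consider are
$J=\mathcal{P}(I)\times I$, where $I=aM\cap bM\neq\emptyset$. Generators of $J$
project to generators of $I$, so each condition in the statement makes $I$
finitely generated. Let $U$ be any finite generating set of $I$ that is minimal
under inclusion, and put
\[K=\{(D,u): u\in U,\ D\subseteq I\setminus uM\}.\]
We use Lemma~\ref{lem:S}(2) twice. The set $K$ generates $J$, since if
$(D,d)\in J$ and $d\in uM$ then $(D,d)\in(D\setminus uM,u)S$. No proper subset
does: if $(D,u),(D',u')\in K$ and $(D,u)\in(D',u')S$, then $u=u'$ by minimality
of $U$, and $D'\subseteq D\subseteq D'\cup uM$ gives $D=D'$.

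By Lemma~\ref{lem:thin}, then, $J$ is finitely generated exactly when $K$ is
finite, that is, when $U$ is strong. Likewise $J$ is principal exactly when
$|K|=1$, that is, when $|U|=1$. Since a strong generating set contains a minimal
one, which is again strong, the theorem follows.
\end{proof}

\begin{definition}(Left co-ordinated \cite{GJ})
Let $a,b\in M$ and $A,B\subseteq M$. A set $C\subseteq\mathbf{L}(a,b)$ is a
\emph{left co-ordinate system} for $a,b$ with respect to $A,B$ if for each
$(x,y)\in\mathbf{L}(a,b)$ there are $(p,q)\in C$ and $t\in M$ with
\begin{equation}\label{eq:coord}
tpa=xa\qquad\text{and}\qquad t(pA\cup qB)\subseteq xA\cup yB.
\end{equation}
Note that $tqb=yb$ then holds too. The monoid $M$ is \emph{left co-ordinated} if
there is a finite such system for all $a,b,A,B$, and \emph{left
$1$-co-ordinated} if there is always one of size at most $1$.
\end{definition}

\begin{theorem}\cite[Theorem 4.12]{GJ}\label{thm:LH}
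The monoid $\mathcal{S}(M)$ is left ideal Howson precisely when $M$ is left
co-ordinated. It is principally left ideal Howson precisely when $M$ is left
$1$-co-ordinated.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:S}(1), the left ideal $J=S(A,a)\cap S(B,b)$ is generated by the
elements
\[\gamma(x,y)=(xA\cup yB,\,xa),\qquad (x,y)\in\mathbf{L}(a,b),\]
and $\gamma(x,y)\in S\gamma(p,q)$ exactly when \eqref{eq:coord} holds for some
$t$. So $C$ is a left co-ordinate system if and only if $\gamma(C)$ generates
$J$. By Lemma~\ref{lem:thin}, there is such a $C$ of size at most $n$ if and only
if $J$ can be generated by at most $n$ elements.
\end{proof}

\subsection{The finitely equated conditions}\label{sub:ann}
We begin on the left, where the answer is complete.

\begin{theorem}\cite[Theorem 4.15]{GJ}\label{thm:FLE}
The monoid $\mathcal{S}(M)$ is finitely left equated precisely when all the left
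$M$-acts $\mathbf{l}(a)$, for $a\in M$, are finitely generated.
\end{theorem}

\begin{proof}
Let $\alpha=(A,a)$ and suppose that the finite set $C$ generates the act
$\mathbf{l}(a)$. The pairs
\[\bigl(1,(A,1)\bigr)\qquad\text{and}\qquad
\bigl((pA\cup qA,p),(pA\cup qA,q)\bigr),\quad (p,q)\in C,\]
generate a left congruence $\lambda\subseteq\mathbf{l}_S(\alpha)$. If
$(U,u)\alpha=(V,v)\alpha=(D,d)$, then $uA\cup vA\subseteq D$ and $(u,v)=t(p,q)$
for some $t\in M$ and $(p,q)\in C$. Hence
\[(U,u)\mathrel{\lambda}(U,u)(A,1)=(D,t)(pA\cup qA,p)\mathrel{\lambda}
(D,t)(pA\cup qA,q)=(V,v)(A,1)\mathrel{\lambda}(V,v),\]
and so $\lambda=\mathbf{l}_S(\alpha)$.

For the converse, let $\alpha=(\{1\},a)$ and let the finite symmetric set $W$
generate the left congruence $\mathbf{l}_S(\alpha)$. Take
$(u,v)\in\mathbf{l}(a)$ with $u\neq v$, and put $D=\{u,v\}$. The elements $(D,u)$
and $(D,v)$ lie in the same class. Every $(X,x)$ in that class has
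$X\cup\{x\}=D$, and so $x\in\{u,v\}$. A $W$-sequence from $(D,u)$ to $(D,v)$
therefore has a step at which the second co-ordinate changes from $u$ to $v$.
This step gives $(u,v)=t(p,q)$ with $t\in M$ and $((P,p),(Q,q))\in W$. The
finitely many pairs $(p,q)$ arising from $W$ lie in $\mathbf{l}(a)$, so together
with $(1,1)$ they generate it as an act.
\end{proof}

\begin{definition}(Strongly finitely right equated \cite{GJ})
A \emph{fixed skeleton} for a right congruence $\rho$ is a list
$(c_1,d_1),\ldots,(c_n,d_n)$ of pairs in $\rho$ such that \eqref{eq:seq} can be
solved for $t_1,\ldots,t_n$ whenever $(u,v)\in\rho$. These pairs then generate
$\rho$. We may take $n\geq1$, replacing an empty list by $(1,1)$. The monoid $M$
is \emph{strongly finitely right equated} if every $\mathbf{r}(a)$ has a fixed
skeleton.
\end{definition}

\begin{theorem}\cite[Theorem 4.21]{GJ}\label{thm:SFRE}
The monoid $\mathcal{S}(M)$ is strongly finitely right equated precisely when $M$
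is.
\end{theorem}

\begin{proof}
A fixed skeleton for $\mathbf{r}_S(a)$ projects to one for $\mathbf{r}(a)$.

Conversely, let $\sigma$ be a fixed skeleton for $\mathbf{r}(a)$, and choose
solutions $t_i(z)$ of \eqref{eq:seq} for each $z\in\mathbf{r}(a)$. Suppose that
$a(U,u)=a(V,v)$. As $aU=aV$, the relation $Z=\mathbf{r}(a)\cap(U\times V)$ has
domain $U$ and range $V$. Hence the elements $(t_i(Z),t_i(u,v))$ of $S$ solve
\eqref{eq:seq} from $(U,u)$ to $(V,v)$, and $\sigma$ is a fixed skeleton for
$\mathbf{r}_S(a)$. By Lemma~\ref{lem:S}(4), the list
$(1,\varepsilon),\sigma,(\varepsilon,1)$ is then a fixed skeleton for
$\mathbf{r}_S((A,a))$: given a related pair $(\xi,\eta)$, pass from $\xi$ to
$\varepsilon\xi$, along $\sigma$ to $\varepsilon\eta$, and on to $\eta$.
\end{proof}

The obstruction found by Gould and Johnson can also be seen in a single step.

\begin{proposition}\cite[Lemma 4.24]{GJ}
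Let $a\in M$. Suppose that every right invertible element of $M$ is alone in its
$\mathbf{r}(a)$-class, but that infinitely many elements of $M$ are not alone in
theirs. Then the right congruence $\mathbf{r}_S(a)$ is not finitely generated.
\end{proposition}

\begin{proof}
Let $W\subseteq\mathbf{r}_S(a)$ be finite and symmetric. Choose $u\neq v$ with
$au=av$ such that $\{u\}$ is not the first co-ordinate of any element of $S$
occurring in $W$. Suppose that $(\{u\},1)=(P,p)(T,t)$ with $((P,p),(Q,q))\in W$.
Then $P=\emptyset$, so $aP=aQ$ gives $Q=\emptyset$. Also $pt=1$, so $ap=aq$ gives
$p=q$. Thus no step leads away from $(\{u\},1)$, although this element is
$\mathbf{r}_S(a)$-related to $(\{v\},1)$.
\end{proof}

\subsection{Weak coherence}\label{sub:coh}
The equivalence of (1) and (2) below is \cite[Corollary 4.16]{GJ}. Condition (3)
removes the reference to subsets of $M$.

\begin{theorem}\label{thm:main}
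For a monoid $M$ the following statements are equivalent:
\begin{enumerate}
\item $\mathcal{S}(M)$ is weakly left coherent;
\item $M$ is left co-ordinated and every $\mathbf{l}(a)$ is a finitely generated
left $M$-act;
\item $M$ satisfies condition (L).
\end{enumerate}
\end{theorem}

\begin{proof}
Theorems~\ref{thm:G}, \ref{thm:LH} and~\ref{thm:FLE} show that (1) and (2) are
equivalent. A generating set of $\mathbf{L}(a,b)$ is a left co-ordinate system
with respect to any subsets, and $\mathbf{l}(a)=\mathbf{L}(a,a)$, so (3)
implies~(2).

Assume (2). For $c,d\in M$ let $C(c,d)$ be a finite left co-ordinate system for
$c,d$ with respect to $\{1\},\{1\}$. The inclusion in \eqref{eq:coord} then reads
$\{tp,tq\}\subseteq\{x,y\}$. Fix $a,b\in M$ and a finite generating set $G$ of
the act $\mathbf{l}(a)\cup\mathbf{l}(b)$. We show that $\mathbf{L}(a,b)$ is
generated by its finite subset
\[C(a,b)\ \cup\ \{(pg,qh): (g,h)\in G,\ (p,q)\in C(ga,hb)\}.\]
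Let $xa=yb$, and take $t\in M$ and $(p,q)\in C(a,b)$ as in \eqref{eq:coord}. If
$(x,y)=t(p,q)$ we are done. Otherwise either $tp=y$, whence $ya=xa$, or $tq=x$,
whence $xb=yb$. In both cases $(x,y)=s(g,h)$ for some $s\in M$ and $(g,h)\in G$.
Now $(s,s)\in\mathbf{L}(ga,hb)$, so there are $t'\in M$ and
$(p',q')\in C(ga,hb)$ with $t'p'=t'q'=s$. Therefore $(x,y)=t'(p'g,q'h)$.
\end{proof}

\begin{corollary}\cite[Corollaries 4.17 and 4.22]{GJ}
\begin{enumerate}
\item For right cancellative $M$, the monoid $\mathcal{S}(M)$ is weakly left
coherent precisely when $M$ is left ideal Howson.
\item For strongly finitely right equated $M$, and in particular for left
cancellative $M$, the monoid $\mathcal{S}(M)$ is weakly right coherent precisely
when $M$ is strongly right ideal Howson.
\end{enumerate}
\end{corollary}

\begin{proof}
In (1), the map $(x,y)\mapsto xa$ is an isomorphism of acts from
$\mathbf{L}(a,b)$ to $Ma\cap Mb$, so Theorem~\ref{thm:main} applies. Part (2)
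combines Theorems~\ref{thm:G}, \ref{thm:RH} and~\ref{thm:SFRE}. In a left
cancellative monoid every $\mathbf{r}(a)$ has the fixed skeleton $(1,1)$.
\end{proof}

\begin{remark}
Gould and Johnson also ask about the submonoid $\mathcal{S}^f(M)$ of pairs with
finite first co-ordinate \cite[Question 4.29]{GJ}. The proofs of
Lemma~\ref{lem:S}(1) and Theorems~\ref{thm:LH} and~\ref{thm:FLE} remain valid
when all subsets are required to be finite, including $A$ and $B$ in the
definition of left co-ordinated. The deduction of (L) in Theorem~\ref{thm:main}
uses only $A=B=\{1\}$. Hence $\mathcal{S}^f(M)$, too, is weakly left coherent
precisely when $M$ satisfies (L). We do not address their problem of describing
all $M$ for which $\mathcal{S}(M)$ is finitely right equated
\cite[Question 4.28]{GJ}.
\end{remark}

\end{document}
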